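\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Navier--Stokes equations without vertical viscosity]{Global solutions to the Navier--Stokes equations without vertical viscosity when the vertical derivative of the data is weakly small}
\author{Claude}
\date{Autonomous unpublished manuscript}
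\keywords{Navier--Stokes equations; anisotropy; Besov spaces; maximum principle}

\begin{abstract}
We consider the three-dimensional incompressible Navier--Stokes equations with horizontal viscosity only, on $\R^3$ or $\T^2\times\R$. An initial velocity of any size in the critical space $B^{0,\frac12}$ is shown to generate a unique global solution if its vertical derivative is small in $\dot B^{-2}_{\infty,\infty}$, the weakest scale-invariant norm. The threshold is explicit and depends only on the size of the data. This covers all slowly varying profiles in $B^{0,\frac12}$, all rapidly varying ones, and their sums. The solution need not be close in $B^{0,\frac12}$ to a two-dimensional flow. The proof combines a stability estimate in $L^3$ with a maximum principle in a moving frame.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\Omega=\Omega_\h\times\R$, where $\Omega_\h$ is $\R^2$ or $\T^2=(\R/\Z)^2$, and set $\nabla_\h=(\partial_1,\partial_2)$ and $\Delta_\h=\partial_1^2+\partial_2^2$. This article is about the system
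$$
{\rm(NS)_h}\qquad
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta_\h u=-\nabla p\quad\text{in }\R^+\times\Omega,\\
\dv u=0,\qquad u_{|t=0}=u_0,
\end{cases}
$$
for a velocity field $u=(u^\h,u^3)$. It models geophysical flows in which vertical friction is negligible. When $\Omega_\h=\T^2$ we call a function \emph{mean-free} if its horizontal average vanishes for every $x_3$; on $\R^3$ this condition is void. Initial data are always taken mean-free, as is implicit in the homogeneous spaces of~\cite{GY}.

We begin with what is known. The Cauchy theory of ${\rm(NS)_h}$ in anisotropic Sobolev spaces is due to Chemin, Desjardins, Gallagher and Grenier~\cite{CDGG} and to Iftimie~\cite{If}. The following norms respect the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$.

\begin{defi}[Besov spaces]
Fix a smooth, even function $\chi$, nonincreasing on $\R^+$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_q$ be the vertical Fourier multiplier $\chi(2^{-q}\xi_3)$ and let $\Delta_q=S_{q+1}-S_q$. The space $B=B^{0,\frac12}$ consists of the functions $a=\sum_{q\in\Z}\Delta_qa$ such that
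$$
\|a\|_B:=\sum_q2^{q/2}\|\Delta_qa\|_{L^2}<\infty .
$$
For a time interval $I$ we set
$$
\|a\|_{\tilde L^r(I;B)}:=\sum_q2^{q/2}\|\Delta_qa\|_{L^r(I;L^2)},\qquad
\|a\|_{X(I)}:=\|a\|_{\tilde L^\infty(I;B)}+\|\nabla_\h a\|_{\tilde L^2(I;B)} .
$$
For $s>0$ the isotropic norm $\|a\|_{\dot B^{-s}_{\infty,\infty}}$ is $\sup_{t>0}t^{s/2}\|e^{t\Delta}a\|_{L^\infty}$.
\end{defi}

Paicu~\cite{Pa} solved ${\rm(NS)_h}$ in $B$, locally in time for all data and globally for small data. He also proved uniqueness among solutions with $u\in L^\infty([0,T];B)$ and $\nabla_\h u\in L^2([0,T];B)$. As in~\cite{GY}, we quote this uniqueness theorem in the horizontally periodic case too. Continuous dependence in $B$ is proved in~\cite{BLZ}, whereas norm inflation occurs in $H^{\frac12}$~\cite{FWW}.

Write $[f]_\e(x):=f(x_\h,\e x_3)$. Chemin and Gallagher~\cite{CG} introduced, for the isotropic equations, the large and slowly varying data
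\begin{equation}\label{slow}
u_0^\e=[u_0^\h+\e w_0^\h,w_0^3]_\e,\qquad \dv_\h u_0^\h=\dv w_0=0 ;
\end{equation}
see \cite{CGP,LZ} for later developments. Gallagher and Yotopoulos~\cite{GY} proved that on $\T^2\times\R$ these data generate global solutions of ${\rm(NS)_h}$ for small $\e$. They assume that $(u_0^\h,w_0^3)$ lies in $\mathcal B^{0,\frac12}\cap\mathcal B^{-1,\frac52}$, where the two indices count horizontal and vertical derivatives. On $\R^3$, Liu, Paicu and Zhang~\cite{LPZ}, extending~\cite{PZ}, obtained a global solution under the condition
\begin{equation}\label{LPZ}
\big\||D_\h|^{-1}\partial_3u_0\big\|_B\le c\exp\big(-C(1+\|u_0^3\|_B^4)\exp(C\mathfrak A^4)\big).
\end{equation}
Here $\mathfrak A\ge\|u_0^\h\|_B\exp(C\|u_0^\h\|_B^2)$ also depends on the distribution of the frequencies of $u_0^\h$. They can moreover measure the size of $u_0^3$ in a weaker norm, a refinement that we do not pursue.

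In both \cite{GY} and \cite{LPZ} the horizontal velocity stays close in $B$ to a family of two-dimensional flows. Our result asks for smallness in a weak topology only, and no such closeness is available.

\begin{thm}\label{main}
There is a universal constant $C_0$ with the following property. Let $\Omega$ be $\R^3$ or $\T^2\times\R$, let $u_0\in B$ be divergence free and mean-free, and set $M=\|u_0\|_B$ and $m=\|u_0^\h\|_B$. If
\begin{equation}\label{hyp}
\|\partial_3u_0\|_{\dot B^{-2}_{\infty,\infty}}\le\exp\big(-C_0(1+M)^4e^{C_0m^2}\big),
\end{equation}
then ${\rm(NS)_h}$ has a unique global solution $u\in C(\R^+;B)$ belonging to $X([0,T])$ for every $T<\infty$. If $u_0$ lies in $H^\infty:=\bigcap_sH^s(\Omega)$, then so does $u(t)$ for all $t$.
\end{thm}

Let $\PP$ denote the Leray projector.

\begin{cor}\label{coro}
Let $\mathcal K$ be a compact set of mean-free vector fields in $B$. There is $\e_0>0$ such that
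$$
u_0=\PP\big([a]_\e+[b]_\lambda\big),\qquad a,b\in\mathcal K,\quad 0<\e\le\e_0,\quad\lambda\ge1/\e_0,
$$
generates a unique global solution. The solutions with data $\PP[a]_\e$ are moreover bounded in $X(\R^+)$. In particular the conclusion of {\rm\cite[Theorem 1]{GY}} holds for the data \eqref{slow}, on both domains, for all mean-free $u_0^\h$ and $w_0$ in $B$.
\end{cor}

\begin{rmk}
The norm in \eqref{hyp} cannot be weakened within the scale-invariant framework. Indeed, let a Banach space embed continuously in $\mathcal S'(\R^3)$, with a norm invariant under translations and under $f\mapsto\lambda^2f(\lambda\,\cdot)$. Testing against a Gaussian shows that it embeds in $\dot B^{-2}_{\infty,\infty}$. In particular \eqref{LPZ} implies \eqref{hyp}, up to the values of the constants. Likewise, the regularity required of the profiles in \eqref{slow} is exactly what is needed for the data to lie in $B$.
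\end{rmk}

\begin{rmk}
As $\lambda\to\infty$ the field $\PP[b]_\lambda$ concentrates in the region $|\xi_3|\gg|\xi_\h|$, and the norm of its horizontal part in $B$ stays comparable to $\|b^\h\|_B$. Vertical viscosity would damp such a thin layer in a time $\lambda^{-2}$. Horizontal viscosity does not, and controlling these layers is the main difficulty. For such data our bounds in $X([0,T])$ depend on $T$ and on $u_0$. We do not claim that the right-hand side of \eqref{hyp} is optimal.
\end{rmk}

The method is as follows. We write $u=U+R$, where $U$ is built as in \cite{CG,GY,LPZ} from two-dimensional flows, using only the frequencies $|\xi_3|\ll|\xi_\h|$ of the data. The remainder $R$ may be large in $B$. It is however small in $L^3$, and it stays so because the work of the pressure can be expressed with horizontal derivatives only. From this we deduce bounds in every $L^r$ with $r<\infty$; Lebesgue estimates play a similar role for the primitive equations in the work of Cao, Li and Titi~\cite{CLT}. To reach $L^\infty$ without vertical smoothing we move with the velocity of the fastest particle. In that frame the drift is weak wherever the velocity is close to that of the particle. The pressure is removed by a corrector, in the manner of Zvonkin~\cite{Zv}, and a Hopf--Cole transform yields a maximum principle.

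Section~\ref{s2} reduces the theorem to three lemmas and proves the last of them. Section~\ref{s3} contains the $L^3$ estimate and the proof of the corollary, and Section~\ref{s4} the $L^\infty$ estimate. Auxiliary results are proved in the Appendix.

We write $a\lesssim b$ for $a\le Cb$. Constants are universal unless stated otherwise, and never depend on $C_0$. We set $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$ and $L^r_\vv L^s_\h=L^r(\R;L^s(\Omega_\h))$, and $(d_q)$ is a generic nonnegative sequence with sum at most $1$. A field is called \emph{smooth} if it is $C^\infty$ in time with values in $H^\infty$. Finally $\kappa=0$ on $\R^3$ and $\kappa=1$ on $\T^2\times\R$, so that
\begin{equation}\label{lady}
\|f\|_{L^4_\h}^2\lesssim\|f\|_{L^2_\h}\|\nabla_\h f\|_{L^2_\h}+\kappa\|f\|^2_{L^2_\h},
\end{equation}
where the last term can be dropped if $f$ is mean-free.

\section{Proof of the theorem}\label{s2}

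\subsection{Main steps of the proof}
Set $u_0^n=e^{\Delta/n}(1-e^{n\partial_3^2})u_0$, or $u_0^n=u_0$ if $u_0\in H^\infty$. Then $u_0^n$ belongs to $H^\infty$ and tends to $u_0$ in $B$. The symbol of this regularisation takes values in $[0,1]$, and the left-hand side of \eqref{hyp} is at most doubled. The classical energy method gives a maximal smooth solution $u^n$ on $[0,T_n^*)$, whose gradient is unbounded if $T_n^*<\infty$.

In the following lemmas $c_*\in(0,1)$ is a small universal constant, and $C_0$ is chosen large in terms of it.

\begin{lem}\label{L1}
On $[0,T_n^*)$ one has $u^n=U^n+R^n$, where $(U^n)$ is bounded in $X(\R^+)$ and $\|R^n(t)\|_3\le c_*$.
\end{lem}

\begin{lem}\label{L2}
There is $t_0>0$ such that $T_n^*>5t_0$ for all $n$ and $(u^n)$ is bounded in $X([0,5t_0])$. For every $T<\infty$, the functions $u^n$ are bounded on $[5t_0,\min(T,T_n^*))\times\Omega$, uniformly in $n$.
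\end{lem}

\begin{lem}\label{L3}
If a smooth solution satisfies $|u|\le A$ on $[s,t]\times\Omega$, then
$$\|u\|_{X([s,t])}\le e^{C(1+A^2(t-s))}\|u(s)\|_B.$$
\end{lem}

Lemma~\ref{L1} is used to prove Lemma~\ref{L2}. By Lemmas~\ref{L2} and~\ref{L3} and Proposition~\ref{reg}(i), we have $T_n^*=\infty$, and $(u^n)$ is bounded in $X([0,T])$ for every $T$. It remains to pass to the limit.

For $u=u^n$ and an interval $I$, put
$$\rho_q=\|\Delta_qu\|_{L^\infty(I;L^2)}+\|\nabla_\h\Delta_qu\|_{L^2(I;L^2)},\qquad u^\flat=S_{q-3}u,\qquad u^\sharp=u-u^\flat .$$
By spectral localisation,
\begin{equation}\label{split}
\Delta_q(u^ju)=\Delta_q(u^{\sharp,j}u+u^{\flat,j}u^\sharp).
\end{equation}
Hence, if $|I|\le1$,
\begin{equation}\label{uu}
\|\Delta_q(u\otimes u)\|_{L^2(I;L^2)}\lesssim\|u\|_{L^4(I;L^\infty_\vv L^4_\h)}\sum_{k\ge q-3}\rho_k .
\end{equation}
Thus $\Delta_qu^n$ is bounded in $L^2([0,T];H^1)$, and its time derivative in $L^2([0,T];L^2_\vv H^{-1}_\h)$. By the Aubin--Lions lemma each block is relatively compact in $L^2_{\rm loc}$. The sum of the blocks with $q\ge Q$ is $O(2^{-Q/2})$ in $L^2$.

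For the low frequencies, cut $[0,T]$ into a bounded number of intervals of length at most $1$ on which the first factor in \eqref{uu} is at most a small constant $c$. On each of them the energy estimate gives
$$\rho_q\lesssim\|\Delta_qu(\inf I)\|_2+c\sum_{k\ge q-3}\rho_k\qquad(q\le0).$$
Multiply by $2^{q/2}\mu_q$, where $\mu_q=\min(1,2^{-(q+Q)/4})$, and use $\sum_{q\le k+3}2^{q/2}\mu_q\lesssim2^{k/2}\mu_k$. Summing and iterating over the intervals gives
$$
\|S_{-Q}u^n\|_{L^\infty([0,T];B)}\le C(T,u_0)\Big(2^{-Q/4}+\sum_q2^{q/2}\mu_q\|\Delta_qu_0\|_2\Big),
$$
which tends to $0$ as $Q\to\infty$.

A subsequence therefore converges in $L^2_{\rm loc}$ to some $u=\sum_q\Delta_qu$, which lies in every $X([0,T])$ by Fatou's lemma. By \eqref{uu} we may pass to the limit in the projected equation for each block and sum over $q$, so $u$ solves ${\rm(NS)_h}$. The bounds above make each block continuous in time with values in $L^2$, whence $u\in C(\R^+;B)$. Uniqueness follows from \cite{Pa}. This proves Theorem~\ref{main}. \qed

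\subsection{Proof of Lemma~\ref{L3}}
We claim that
\begin{equation}\label{tame}
\Big|\sum_{j=1}^3\big(\Delta_q(u^ju)\,|\,\partial_j\Delta_qu\big)\Big|\lesssim A\|u^\sharp\|_2\|\nabla_\h u^\sharp\|_2 .
\end{equation}
For $j=1,2$ this is immediate from \eqref{split}. For $j=3$, the term $u^{\sharp,3}u$ is handled by
$$\|u^{\sharp,3}\|_2\lesssim2^{-q}\|\partial_3u^{\sharp,3}\|_2=2^{-q}\|\dv_\h u^{\sharp,\h}\|_2 .$$
What is left equals
$$
\big([\Delta_q,u^{\flat,3}]u^\sharp\,|\,\partial_3\Delta_qu\big)-\frac12\int\partial_3u^{\flat,3}|\Delta_qu|^2 .
$$
By formula \eqref{comm}, the function $u^{\flat,3}$ enters both terms only through vertical translates of $\partial_3u^{\flat,3}=-\dv_\h u^{\flat,\h}$, and the commutator gains a factor $2^{-q}$. A horizontal integration by parts and the bound $\|u^\flat\|_\infty\lesssim A$ give \eqref{tame}.

The energy estimate on an interval $I$ now yields
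$$\rho_q\lesssim\|\Delta_qu(\inf I)\|_2+(A^2|I|)^{1/4}\sum_{k\ge q-3}\rho_k .$$
Hence $\|u\|_{X(I)}\le C\|u(\inf I)\|_B$ when $A^2|I|$ is small, and the lemma follows by iteration. \qed

\section{Proof of Lemma~\ref{L1}}\label{s3}

We drop the index $n$. Let $K=(1+M)e^{C_1m^2}$, where the universal constant $C_1$ is fixed below. The letter $\Gamma$ stands for any quantity of the form $e^{CK^4}$. Set $\delta=e^{-C_0K^4/9}$. For $C_0\ge4C_1$, assumption \eqref{hyp} gives
\begin{equation}\label{hyp2}
\|\partial_3u_0\|_{\dot B^{-2}_{\infty,\infty}}\le2\delta^9 .
\end{equation}
The product of $\Gamma$ with a fixed positive power of $\delta$ is as small as we wish when $C_0$ is large. We also set $\omega(t)=e^{\kappa t}$.

\subsection{Estimates on the approximate solution}
Define the slow part of the data by $\widehat{u_{\rm s}}=\chi\big(\xi_3/(\delta|\xi|)\big)\widehat{u_0}$. On its spectrum $|\xi_3|\le4\delta|\xi_\h|$. Let $\PP_\h$ act as the two-dimensional Leray projector on the horizontal components and as the identity on the third. Since $\dv u_{\rm s}=0$,
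\begin{equation}\label{V0}
V_0:=\PP_\h u_{\rm s}=u_{\rm s}+(\nabla_\h\Delta_\h^{-1}\partial_3u_{\rm s}^3,0).
\end{equation}
Let $V$ be the global, smooth, mean-free solution of the two-dimensional system with parameter $x_3$
$$
\partial_tV+V^\h\cdot\nabla_\h V-\Delta_\h V=-(\nabla_\h P,0),\qquad\dv_\h V^\h=0,\qquad V_{|t=0}=V_0,
$$
where $P=(-\Delta_\h)^{-1}\dv_\h\dv_\h(V^\h\otimes V^\h)$. The approximate solution is
$$U=\PP V=V+W,\qquad W=-\nabla\Delta^{-1}\partial_3V^3 .$$
As $W$ is a gradient, $\partial_tU+U\cdot\nabla U-\Delta_\h U$ is the sum of a gradient and of
\begin{equation}\label{E}
E=(0,0,\partial_3P)+V^3\partial_3V+W\cdot\nabla V+U\cdot\nabla W .
\end{equation}

\begin{prop}\label{app}
With time norms taken over $\R^+$,
\begin{gather}
\|\omega(U,V)\|_X+\|\omega\nabla(U,V)\|_{\tilde L^2B}\lesssim K,\qquad
\|\omega W\|_X+\|\omega(\nabla W,\partial_3V)\|_{\tilde L^2B}\le\Gamma\delta,\label{a1}\\
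\|\omega E\|_{L^{3/2}_tL^3_\vv L^{3/2}_\h}\le\Gamma\delta^{2/3},\label{a2}\\
\|u_0-U(0)\|_3\lesssim K\delta^{1/2}.\label{a3}
\end{gather}
\end{prop}

\begin{proof}
\emph{Estimates on one plane.} For mean-free functions of $(t,x_\h)$ set
$$\|g\|_\cE=\|\omega g\|_{L^\infty_tL^2_\h}+\|\omega\nabla_\h g\|_{L^2_tL^2_\h},\qquad\|g\|_\cF=\||D_\h|^{-1}g\|_\cE .$$
In the energy estimates below, the term produced by $\omega'$ is absorbed by Poincar\'e's inequality. For every $x_3$ we have $\|V^\h\|_\cE\lesssim m$ and $\|V\|_\cE\lesssim M$.

Let $V'$ be a vertical translate of $V$, possibly $V$ itself, and suppose that
$$\partial_tg-\Delta_\h g+\PP_\h(V'^\h\cdot\nabla_\h g+g^\h\cdot\nabla_\h V)=0,\qquad\dv_\h g^\h=0 .$$
This holds for $g=V'-V$, and with $V'=V$ it is the linearised equation. In the energy estimate for $g^\h$ the source is at most $\|\nabla_\h V^\h\|_{L^2_\h}\|g^\h\|_{L^4_\h}^2$. By \eqref{lady} and Gronwall's lemma, $\|g^\h\|_\cE\lesssim e^{Cm^2}\|g^\h(0)\|_{L^2_\h}$. For $g^3$ the source contributes at most $CM\|g^\h\|_\cE\|g^3\|_\cE$. Therefore
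\begin{equation}\label{lin0}
\|g\|_\cE\lesssim\|g^3(0)\|_{L^2_\h}+(1+M)e^{Cm^2}\|g^\h(0)\|_{L^2_\h}.
\end{equation}

As in \cite{LPZ}, we also work one horizontal derivative lower. Let
$$\mathcal Q(a,b)=\PP_\h\sum_{j=1}^2\partial_j(a^jb+b^ja),$$
and suppose that $\partial_tY-\Delta_\h Y+\mathcal Q(V,Y)=\mathcal Q(g,Y')$ with $\dv_\h Y^\h=0$. Put $Z=\nabla_\h\Delta_\h^{-1}Y$ and test against $(-\Delta_\h)^{-1}Y$:
$$
\frac12\frac d{dt}\|Z\|^2_{L^2_\h}+\|Y\|_{L^2_\h}^2\lesssim\big(\|V\|_{L^4_\h}\|Y\|_{L^2_\h}+\|g\|_{L^4_\h}\|Y'\|_{L^2_\h}\big)\|Z\|_{L^2_\h}^{1/2}\|Y\|_{L^2_\h}^{1/2}.
$$
Since $\int\|V\|_{L^4_\h}^4dt\lesssim M^4$, the inequalities of Young and Gronwall give
\begin{equation}\label{lin1}
\|Y\|_\cF\le\Gamma\big(\|Y(0)\|_{\dot H^{-1}_\h}+\|g\|_\cE\|Y'\|_\cF\big).
\end{equation}

\emph{Proof of \eqref{a1}.} We use the finite difference seminorms $\cN$ of \eqref{fd}. Inequality \eqref{lin0} with $g=V'-V$ gives
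$$\|\omega V\|_X\lesssim\cN_\cE(V)\lesssim M+(1+M)me^{Cm^2}\lesssim K,$$
and this fixes $C_1$. Next, $\||D_\h|^{-1}\partial_3V_0\|_B\lesssim\delta M$, so \eqref{lin1} with $g=0$ gives $\sup_{x_3}\|\partial_3V\|_\cF\le\Gamma\delta$. The difference $Y=\partial_3V'-\partial_3V$ satisfies the equation above with $g=V-V'$ and $Y'=\partial_3V'$. Thus
$$\|\omega|D_\h|^{-1}\partial_3V\|_X\lesssim\cN_\cF(\partial_3V)\le\Gamma\big(\delta M+\cN_\cE(V)\Gamma\delta\big)\le\Gamma\delta .$$
The bounds on $W$ and $U$ follow from Plancherel's theorem.

\emph{Proof of \eqref{a2}.} Now let $Y=\partial_3V$ and $Z=\nabla_\h\Delta_\h^{-1}Y$. Write $Y=\sum_qY_q$, where $Y_q$ solves the linearised equation with data $\partial_3\Delta_qV_0$, and let $Z_q=\nabla_\h\Delta_\h^{-1}Y_q$. We use the inequality $\|f\|_{L^6_\h}\lesssim\|f\|_{L^2_\h}^{1/3}\|\nabla_\h f\|_{L^2_\h}^{2/3}$ for mean-free $f$. With \eqref{lin0} and \eqref{lin1} it gives, on each plane,
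$$
\|Y_q\|_{L^3_tL^2_\h}+\|Z_q\|_{L^6_tL^6_\h}\lesssim\|Y_q\|_\cE^{1/3}\|Y_q\|_\cF^{2/3}\le\Gamma\|Y_q(0)\|_{L^2_\h}^{1/3}\|Y_q(0)\|_{\dot H^{-1}_\h}^{2/3}.
$$
By Bernstein's inequality, the $L^3_\vv$ norm of the right-hand side is at most
$$\Gamma(2^{7q/6})^{1/3}(\delta2^{q/6})^{2/3}\|\Delta_qu_0\|_2=\Gamma\delta^{2/3}2^{q/2}\|\Delta_qu_0\|_2 .$$
Summing over $q$ and using Minkowski's inequality, we find
$$\|Y\|_{L^3_tL^3_\vv L^2_\h}+\|Z\|_{L^6_tL^3_\vv L^6_\h}\le\Gamma\delta^{2/3}.$$
The fields $\nabla W$ and $W$ are double Riesz transforms of $Y$ and $Z$ respectively, so they obey the same bounds (see Paragraph~\ref{A1}). By \eqref{a1},
$$\|\omega(U,V)\|_{L^3_tL^\infty_\vv L^6_\h}+\|\omega\nabla V\|_{L^2_tL^\infty_\vv L^2_\h}\lesssim K .$$
H\"older's inequality in \eqref{E} now gives \eqref{a2}.

\emph{Proof of \eqref{a3}.} We have $u_0-U(0)=\PP(u_0-V_0)$. By \eqref{V0},
$$\|u_{\rm s}-V_0\|_3\lesssim\|u_{\rm s}-V_0\|_{\dot H^{1/2}}\lesssim\delta^{1/2}\||D_3|^{1/2}u_0\|_2\lesssim\delta^{1/2}M .$$
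On the spectrum of $f=u_0-u_{\rm s}$ we have $|\xi_3|\ge\delta|\xi|$, so $\|f\|_{\dot H^{1/2}}\lesssim\delta^{-1/2}M$. Moreover $f=\mu(D)\partial_3u_0$, with $|\partial^\alpha\mu(\xi)|\le C_\alpha(\delta|\xi|)^{-1-|\alpha|}$. Four derivatives of the symbol control the $L^1(\R^3)$ norm of the kernel of each isotropic dyadic piece of $\mu(D)$. Hence \eqref{hyp2} gives $\|f\|_{\dot B^{-1}_{\infty,\infty}}\lesssim\delta^{-5}\delta^9$. The refined Sobolev inequality \eqref{GMO} yields $\|f\|_3^3\lesssim M^2\delta^3$.
\end{proof}

\subsection{Estimates on the pressure}
For a smooth divergence free field $z$, set $p[z]=(-\Delta)^{-1}\dv\dv(z\otimes z)$. Incompressibility gives
\begin{equation}\label{id}
z^\h\cdot\nabla_\h z^3=\dv_\h(z^\h z^3)+\tfrac12\partial_3(z^3)^2 .
\end{equation}
It follows that $p[z]=p_1[z]+p_2[z]$, where
$$
p_1[z]=(-\Delta)^{-1}\dv_\h\dv_\h(z^\h\otimes z^\h),\qquad p_2[z]=2\partial_3(-\Delta)^{-1}(z^\h\cdot\nabla_\h z^3).
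$$
Writing $\partial_3^2=\Delta-\Delta_\h$, we obtain
\begin{equation}\label{d3p}
\begin{gathered}
\partial_3p[z]=-2z^\h\cdot\nabla_\h z^3+\dv_\h G[z],\\
G[z]=\partial_3(-\Delta)^{-1}\dv_\h(z^\h\otimes z^\h)+2\nabla_\h\Delta^{-1}(z^\h\cdot\nabla_\h z^3).
\end{gathered}
\end{equation}
Let $\cG$ be the pair $(p[z]-(z^3)^2,G[z])$, with its horizontal average removed in the periodic case.

\begin{prop}
For $1<s<\infty$,
\begin{equation}\label{G}
\|\cG\|_s\le C_s\|z\|_{2s}^2,\qquad\|\nabla\cG\|_s\le C_s\big\||z||\nabla_\h z|\big\|_s .
\end{equation}
Suppose that $u$ is smooth and divergence free and that
\begin{equation}\label{eqz}
\partial_tz+u\cdot\nabla z-\Delta_\h z+\nabla p[z]=F .
\end{equation}
Then for $r\ge3$, with $D_r^2=\int|z|^{r-2}|\nabla_\h z|^2$,
\begin{equation}\label{Lr}
\frac d{dt}\|z\|_r^r+D_r^2\le C_r\int|\cG|^2|z|^{r-2}+r\int|F||z|^{r-1}.
\end{equation}
\end{prop}

\begin{proof}
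By \eqref{id}, $p[z]$ and $G[z]$ are sums of double Riesz transforms of the entries of $z\otimes z$. Their gradients are sums of double Riesz transforms of $\dv_\h(z^\h\otimes z^\h)$ and $z^\h\cdot\nabla_\h z^3$. Also $|\nabla(z^3)^2|\lesssim|z||\nabla_\h z|$. This proves \eqref{G}. By \eqref{d3p},
$$z\cdot\nabla p[z]=z^\h\cdot\nabla_\h\big(p[z]-(z^3)^2\big)+z^3\dv_\h G[z].$$
Multiply \eqref{eqz} by $|z|^{r-2}z$ and integrate. The transport term vanishes, and the viscous term is at least $D_r^2$. After a horizontal integration by parts, the pressure term is at most $C_r\int|\cG||z|^{r-2}|\nabla_\h z|$. Young's inequality gives \eqref{Lr}.
\end{proof}

\subsection{Proof of Lemma~\ref{L1}}
Let $R=u-U$. Since $\dv(U\cdot\nabla R)=\dv(R\cdot\nabla U)$, the field $z=R$ solves \eqref{eqz} with
\begin{equation}\label{F}
F=({\rm Id}-2\PP)(R\cdot\nabla U)-\PP E .
\end{equation}
Put $y=\|R\|_3$, $D=D_3$, $\alpha=\|\nabla U\|_{L^\infty_\vv L^2_\h}$ and $\beta=\|E\|_{L^3_\vv L^{3/2}_\h}$. Sobolev's inequality and \eqref{G} give $\|\cG\|_3\lesssim\|\nabla\cG\|_{3/2}\lesssim y^{1/2}D$, so that $\int|\cG|^2|R|\lesssim y^2D^2$. Next,
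$$
\int|F||R|^2\lesssim\big(\alpha\|R\|_{L^3_\vv L^6_\h}+\beta\big)\|R\|^2_{L^3_\vv L^6_\h},
\qquad\|R\|^3_{L^3_\vv L^6_\h}\lesssim y^{3/2}D+\kappa y^3 ,
$$
where the second inequality is \eqref{lady} applied to $|R|^{3/2}$. As long as $y\le c_*$, with $c_*$ small, \eqref{Lr} and Young's inequality therefore give
$$
\frac d{dt}y^3\lesssim(\alpha^2+\kappa\alpha)y^3+\beta^{3/2}+\kappa\beta .
$$
Thanks to the weight $\omega$, Proposition~\ref{app} implies
$$\int_0^\infty(\alpha^2+\kappa\alpha)\,dt\lesssim K^2,\qquad\int_0^\infty(\beta^{3/2}+\kappa\beta)\,dt\le\Gamma\delta^{2/3}.$$
With \eqref{a3} we get $y^3\le\Gamma\delta^{2/3}$, which is less than $(c_*/2)^3$ for large $C_0$. A continuity argument ends the proof. \qed

\subsection{Proof of Corollary~\ref{coro}}
Vertical dilations are uniformly bounded on $B$, and Bernstein's inequality gives $\|\partial_3\PP f\|_{\dot B^{-2}_{\infty,\infty}}\lesssim\|f\|_B$ for mean-free $f$. Fields with spectrum in some set $\{1/N\le|\xi_\h|,|\xi_3|\le N\}$ are dense among the mean-free fields of $B$. For such $a$ and $b$, Bernstein's inequality gives
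$$\big\|\partial_3\PP([a]_\e+[b]_\lambda)\big\|_{\dot B^{-2}_{\infty,\infty}}\le C_N\big(\e\|a\|_B+\lambda^{-1}\|b\|_B\big).$$
The left-hand side thus tends to $0$ uniformly for $a,b\in\mathcal K\cup\{0\}$, while the data stay bounded in $B$. Theorem~\ref{main} applies.

For the data $u_0=\PP[a]_\e$, define $K$ and $\delta$ from a common bound for $M$ and $m$. The same density argument shows that $\|u_0-u_{\rm s}\|_B\to0$ as $\e\to0$, uniformly in $a$ and in the regularisation. By \eqref{V0}, \eqref{E} and \eqref{a1}, Proposition~\ref{stab} applies to $U$, with an error of size at most $\Gamma\delta$ once $\e$ is small. For large $C_0$ it bounds $u^n$, and hence $u$, in $X(\R^+)$.

Finally, the data \eqref{slow} equal $\PP[a_\e]_\e$, where the fields $a_\e=(u_0^\h+\e w_0^\h,w_0^3)$, $0\le\e\le1$, form a compact subset of $B$. \qed

\section{Proof of Lemma~\ref{L2}}\label{s4}

Apply Proposition~\ref{stab} to the approximate solution $U_N=e^{t\Delta_\h}\mathbf 1_{|D|\le N}u_0^n$, whose error is $U_N\cdot\nabla U_N$. We have
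$$\|u_0^n-U_N(0)\|_B\le\|\mathbf 1_{|D|>N}u_0\|_B,\qquad\|U_N\|_X\le2M,\qquad\|\nabla U_N\|_{\tilde L^2([0,5t_0];B)}\le NM\sqrt{5t_0}.$$
Choose $N$ large and then $t_0\le1$ small. Together with Proposition~\ref{reg}(i), this proves the first assertion of the lemma.

We drop the index $n$ again. Fix $T'$ with $5t_0\le T'<\min(T,T^*_n)$, and put $I_k=[kt_0,T']$. In the rest of this section, bounds and constants may depend on $u_0$, on $T$ and on the Lebesgue exponents, but not on $n$ or $T'$. A statement such as ``$f\in L^r$'' always includes such a uniform bound.

\subsection{Estimates in Lebesgue spaces}
Since $u_0$ may have infinite energy, we first remove its lowest vertical frequencies. Let $\ell$ be the solution of ${\rm(NS)_h}$ with data $\mathbf 1_{|D_3|\le\nu}u_0^n$, where $\nu\le1$ is independent of $n$ and so small that Proposition~\ref{reg}(ii) applies. Then $\ell$ and $\partial_3\ell$ belong to $X(\R^+)$, and
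\begin{equation}\label{ell}
\|\ell(t)\|_{W^{2,\infty}}+\|\nabla p[\ell](t)\|_\infty\le C\qquad(t\ge t_0).
\end{equation}
The field $z=u-\ell$ has initial value in $L^2$. Its energy estimate has a source bounded by $\|\nabla\ell\|_{L^\infty_\vv L^2_\h}\|z\|^2_{L^2_\vv L^4_\h}$, so $z\in L^\infty([0,T'];L^2)$ and $\nabla_\h z\in L^2([0,T'];L^2)$. As $z\in X([0,5t_0])$, there is a time $s_0\in[t_0,2t_0]$ at which
$$z(s_0)\in L^2_\vv H^1_\h\cap L^\infty_\vv H^1_\h\subset L^r(\Omega)\qquad(2\le r<\infty).$$
As in \eqref{F}, $z$ solves \eqref{eqz} with $F=({\rm Id}-2\PP)(z\cdot\nabla\ell)$. For $t\ge s_0$ the last term of \eqref{Lr} is thus at most $C\|z\|_r^r$.

Take first $r=4$, and write $z=R+(U-\ell)$ by Lemma~\ref{L1}. By \eqref{G}, \eqref{lady} and Sobolev's inequality we have, with universal constants,
$$
\int|\cG|^2|z|^2\lesssim\|\cG\|_6^2\|R\|_3^2+\|\cG\|^2_{L^2_\vv L^4_\h}\|U-\ell\|^2_{L^\infty_\vv L^4_\h}
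\lesssim c_*^2D_4^2+\|U-\ell\|^2_{L^\infty_\vv L^4_\h}\|z\|_4^2D_4 .
$$
The first term is absorbed if $c_*$ is small. Since $U-\ell\in L^4([0,T'];L^\infty_\vv L^4_\h)$, Gronwall's lemma gives $D_4\in L^2([s_0,T'])$.

Now let $r\ge12$, $f=|z|^{r/2}$ and $\Phi=1+\|f\|_2$. We have
$$\|\cG\|_4^2\le\|\cG\|_3\|\cG\|_6\lesssim\|\cG\|_3\|\nabla\cG\|_2,\qquad
\|\cG\|^4_{L^\infty_\vv L^4_\h}\le4\int|\cG|^3|\partial_3\cG|\lesssim\|\cG\|_6^2\|\nabla\cG\|_2^2 .$$
By \eqref{G} and the $L^2$ bound on $z$, it follows that
$$\|\cG\|^2_{L^r_\vv L^4_\h}\lesssim D_4(\|z\|_6^2+\|z\|_{12}^2)\lesssim D_4\Phi^{4/r}.$$
The exponent $s=4-8/r$ lies in $[2,4]$, so $\|f\|^2_{L^2_\vv L^s_\h}\lesssim\Phi(\Phi+D_r)$. Hence
$$
\int|\cG|^2|z|^{r-2}\le\|\cG\|^2_{L^r_\vv L^4_\h}\|f\|_{L^2_\vv L^s_\h}^{2-4/r}\lesssim D_4\Phi(\Phi+D_r).
$$
Then \eqref{Lr} gives $\frac d{dt}\|z\|_r^r\lesssim(1+D_4^2)(1+\|z\|_r^r)$. We have proved that
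\begin{equation}\label{zr}
z\in L^\infty(I_2;L^r)\quad(2\le r<\infty),\qquad(1+|z|)\nabla_\h z\in L^2(I_2\times\Omega).
\end{equation}

\subsection{Estimates on the pressure and on the corrector}
For a function $g$ on $I\times\Omega$, set $g^*(t,x_\h)=\sup_{x_3}|g|$. Call $g$ \emph{admissible} on $I$ if
$$g\in L^r(I\times\Omega)\ \text{ for all }2\le r<\infty,\qquad\partial_3g\in(L^{3/2}+L^2)(I\times\Omega).$$
Since $(g^*)^r\le r\int|g|^{r-1}|\partial_3g|\,dx_3$, H\"older's inequality shows that
\begin{equation}\label{env}
g\text{ admissible on }I\quad\Longrightarrow\quad g^*\in L^r(I\times\Omega_\h)\ \text{ for all }2\le r<\infty .
\end{equation}
Put $\pi_i=p_i[u]-p_i[\ell]$ and $G=G[u]-G[\ell]$. Then
\begin{equation}\label{equh}
(\partial_t+u\cdot\nabla-\Delta_\h)u^\h=-\nabla_\h\pi_1-\nabla_\h\pi_2-\nabla_\h p[\ell].
\end{equation}
Given $s\in I_3$ and $c\in\R^2$, define the corrector $\phi=\phi_{s,c}$ on $[s,T']$ by
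$$(\partial_t+c\cdot\nabla_\h-\Delta_\h)\phi=-\nabla_\h\pi_1,\qquad\phi(s)=0 .$$

\begin{prop}\label{adm}
The functions $z^3$, $G$, $\pi_1$ and $\nabla_\h\pi_2$ are admissible on $I_3$. Uniformly in $s$ and $c$, the functions $\phi$ and $\nabla\phi$ are admissible on $[s,T']$, and $\|\phi(t)\|_\infty\le C(t-s)^{1/4}$.
\end{prop}

\begin{proof}
Let $S=u\otimes u-\ell\otimes\ell$, with blocks $S^{\h\h}$ and $S^{\h3}$, and let
$$g=u^\h\cdot\nabla_\h u^3-\ell^\h\cdot\nabla_\h\ell^3=u^\h\cdot\nabla_\h z^3+z^\h\cdot\nabla_\h\ell^3 .$$
Below, $r$ is any exponent in $[2,\infty)$ and the norms are in space and time. By \eqref{ell} and \eqref{zr}, on $I_2$ we have $S\in L^r$, $\nabla_\h S\in L^2$ and $g\in L^2$. As in the proof of \eqref{G}, the functions $\pi_1$ and $G$ lie in $L^r$ and their gradients in $L^2$. So they are admissible. So is $z^3$, because $\partial_3z^3=-\dv_\h z^\h$.

By \eqref{id} and \eqref{d3p}, the third components of the equations for $u$ and $\ell$ give
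\begin{equation}\label{eq3}
(\partial_t-\Delta_\h)z^3=\dv_\h(S^{\h3}-G).
\end{equation}
Multiply by a cutoff in time and use maximal regularity for the two-dimensional heat equation on each plane. This gives $\nabla_\h z^3\in L^r$ and $\nabla_\h^2z^3\in L^2$ on $I_3$. Hence $g\in L^r$. Also $\nabla_\h g\in L^{3/2}+L^2$, since each of its terms is the product of a function in $L^2$ with a function in $L^6$ or $L^\infty$. As $\nabla_\h\pi_2=2\nabla_\h\partial_3(-\Delta)^{-1}g$ and $\partial_3\nabla_\h\pi_2=2\partial_3^2(-\Delta)^{-1}\nabla_\h g$, the function $\nabla_\h\pi_2$ is admissible.

The change of variables $x_\h\mapsto x_\h-c(t-s)$ preserves all the norms involved, so in estimating $\phi$ we may take $c=0$. Duhamel's formula bounds $\phi$ in $L^r$ by $\pi_1$, and $\partial_3\phi$ in $L^2$ by $\partial_3\pi_1$. For $j=1,2,3$,
$$(\partial_t-\Delta_\h)\partial_j\phi=-\nabla_\h\dv_\h H_j,\qquad H_j=\partial_j(-\Delta)^{-1}\dv_\h S^{\h\h},$$
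with $H_j\in L^r$ and $\partial_3H_j\in L^2$. Maximal regularity shows that $\partial_j\phi$ is admissible. Finally $\nabla_\h e^{t\Delta_\h}$ maps $L^8_\h$ to $L^\infty_\h$ with norm $O(t^{-5/8})$, so $\|\phi(t)\|_\infty\lesssim(t-s)^{1/4}\|\pi_1^*\|_{L^8}$.
\end{proof}

\subsection{The maximum principle}
\emph{Step 1: a bound on $u^\h$ at one time.} The bound in $X([0,5t_0])$ implies $u^*\in(L^2\cap L^4)([0,5t_0]\times\Omega_\h)$. Hence there is an interval $[s,s+\tau]\subset[3t_0,4t_0]$, with $\tau$ bounded below, on which $\|u^*\|_{L^4}$ is at most the constant $c_0$ of Lemma~\ref{comp}. Let $\phi=\phi_{s,0}$ and $\zeta=\pm(t-s)(u^i-\phi^i)$, for $i=1,2$. By \eqref{equh} and \eqref{ell},
$$
(\partial_t+u^3\partial_3-\Delta_\h)\zeta\le u^*|\nabla_\h\zeta|+f+C,\qquad f=u^*+\phi^*+u^*(\nabla\phi)^*+(\nabla_\h\pi_2)^* .
$$
By \eqref{env} and Proposition~\ref{adm}, $f\in L^3$. Lemma~\ref{comp} then shows that $\|u^\h(s_1)\|_\infty\le C$ at the time $s_1=s+\tau\le4t_0$.

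\smallskip
\emph{Step 2: propagation of the bound.} For $t\in[s_1,T']$ set
$$L(t)=\max_{s_1\le t'\le t}\|u^\h(t')\|_\infty,\qquad A=L(T'),\qquad\sigma=\frac1{4(1+T)} .$$
We claim that there is a constant $A_*\ge1$ such that, if $A\ge A_*$,
\begin{equation}\label{claim}
L(t)\le L(s)+\sigma\qquad\text{whenever }s_1\le s\le t\le\min(T',s+1/A).
\end{equation}
Iterating \eqref{claim} gives $A\le L(s_1)+(TA+1)\sigma\le L(s_1)+(A+1)/4$. So the claim implies that $A$ is bounded.

Suppose that \eqref{claim} fails for some $s$. Let $\Lambda=L(s)+\sigma\le A$, and let $t_*\in(s,s+1/A]$ be the first time after $s$ at which $\|u^\h\|_\infty=\Lambda$. This maximum is attained at a point $x_*$. Write $c=u^\h(t_*,x_*)=\Lambda\mathbf e$ with $|\mathbf e|=1$, and put $v=u^\h-c$. On $[s,t_*]\times\Omega$ we have $|u^\h|\le\Lambda$, and therefore
\begin{equation}\label{key}
|v|^2\le2A(\Lambda-\mathbf e\cdot u^\h).
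\end{equation}
Let $\phi=\phi_{s,c}$. If $A_*$ is large, then $|\phi|\le CA^{-1/4}\le\sigma/4$ on $[s,t_*]$. Define
$$\zeta=\mathbf e\cdot(u^\h-\phi)-\Lambda,\qquad\Theta=\exp(\zeta/\sigma),\qquad\mathcal D=\partial_t+c\cdot\nabla_\h+u^3\partial_3-\Delta_\h .$$
Then $\Theta\le e^{1/4}$ on $[s,t_*]$, while $\Theta(s)\le e^{-1}$ and $\Theta(t_*,x_*)\ge e^{-1/4}$. By \eqref{equh},
$$
\mathcal D\zeta=-v\cdot\nabla_\h\zeta-\mathbf e\cdot\big(v\cdot\nabla_\h\phi+u^3\partial_3\phi+\nabla_\h\pi_2+\nabla_\h p[\ell]\big).
$$
We have $\mathcal D\Theta=\Theta(\sigma^{-1}\mathcal D\zeta-\sigma^{-2}|\nabla_\h\zeta|^2)$. Young's inequality and \eqref{ell} give
$$
\mathcal D\Theta\le\tfrac12|v|^2\Theta+C\sigma^{-2}(1+f),\qquad f=\big((\nabla\phi)^*\big)^2+\big((z^3)^*\big)^2+(\nabla_\h\pi_2)^* .
$$
Here $f\in L^3$, uniformly in $s$ and $c$. By \eqref{key},
$$\tfrac12|v|^2\Theta\le e^{1/4}A\sigma\sup_{y\ge0}ye^{-y}\le A\sigma .$$
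We apply Lemma~\ref{comp} with $b=0$ on $[s,t_*]$, an interval of length at most $1/A$. It gives
$$e^{-1/4}\le e^{-1}+\sigma+C\sigma^{-2}A^{-1/3}.$$
Since $e^{-1}+\frac14<e^{-1/4}$, this is impossible for large $A_*$. The claim is proved, and $u^\h$ is bounded on $I_4\times\Omega$.

\smallskip
\emph{Step 3: the vertical component.} On $I_4$ we now have
$$|z^3|+|S^{\h3}-G|=|z^3|+|u^\h z^3+z^\h\ell^3-G|\le C\big(1+(z^3)^*+G^*\big),$$
and the right-hand side lies in $(L^\infty+L^8)(I_4\times\Omega_\h)$. Multiply \eqref{eq3} by a cutoff in time and use Duhamel's formula, as we did for $\phi$. This shows that $z^3$ is bounded on $I_5\times\Omega$, and hence so is $u^3$. Lemma~\ref{L2} is proved. \qed

\appendix
\section{Some technical tools}

\subsection{Function spaces}\label{A1}
If $a$ is a function of $x_3$ with values in a Banach space and with spectrum in $\{|\xi_3|\lesssim2^q\}$, Bernstein's inequality reads $\|\partial_3^ka\|_{L^r_\vv}\lesssim2^{q(k+\frac12-\frac1r)}\|a\|_{L^2_\vv}$ for $r\ge2$. In particular $B\subset L^2_\h L^\infty_\vv\subset L^\infty_\vv L^2_\h$, and $X(I)\subset L^4(I;L^4_\h L^\infty_\vv)$ for bounded $I$.

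For a function $a$ of $x_3$ with values in a Banach space $F$, set
\begin{equation}\label{fd}
\cN_F(a)=\int_\R\|a(\cdot+y)-a\|_{L^2(\R;F)}\frac{dy}{|y|^{3/2}} .
\end{equation}
If $a=\sum_q\Delta_qa$, this is equivalent to $\sum_q2^{q/2}\|\Delta_qa\|_{L^2(\R;F)}$ (see \cite[Chapter 2]{BCD}). Indeed the kernel $h_q$ of $\Delta_q$ has integral zero and $\sum_q2^{q/2}|h_q(y)|\lesssim|y|^{-3/2}$. Conversely, a difference of step $y$ gains a factor $\min(1,2^q|y|)$ on $\Delta_qa$. The same kernel appears in the commutator formula
\begin{equation}\label{comm}
[\Delta_q,a]b(x_3)=-\int_\R\int_0^1yh_q(y)\,\partial_3a(x_3-\theta y)\,b(x_3-y)\,d\theta\,dy,\qquad\|yh_q\|_{L^1}\lesssim2^{-q}.
\end{equation}

The double Riesz transforms $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^r_\vv L^s_\h$ for $1<r,s<\infty$. For $r=s$ this is classical. Away from $x_3=0$, their vertical kernel is $|D_\h|e^{-|x_3||D_\h|}$, up to constants, signs and horizontal Riesz transforms. Its derivative has norm $O(x_3^{-2})$ on $L^s_\h$, so the vector-valued Calder\'on--Zygmund theorem~\cite{BCP} gives the other values of $r$.

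Homogeneous Sobolev inequalities hold on $\T^2\times\R$ for mean-free functions. On both domains, every $f\in H^\infty$ satisfies the inequality of G\'erard, Meyer and Oru~\cite{GMO}
\begin{equation}\label{GMO}
\|f\|_3^3\lesssim\|f\|_{\dot B^{-1}_{\infty,\infty}}\|f\|_{\dot H^{1/2}}^2 .
\end{equation}
To see this, normalise the first factor on the right to $1$. A smooth truncation of $f$ to frequencies $|\xi|\lesssim c\lambda$ is then bounded by $\lambda/2$, so $|\{|f|>\lambda\}|\lesssim\lambda^{-2}\|\mathbf 1_{|D|\ge c\lambda}f\|_2^2$. It remains to integrate against $\lambda^2d\lambda$.

\subsection{Trilinear estimates and their consequences}
The next lemma is a variant of estimates of Paicu~\cite{Pa}. We prove it because, on $\T^2\times\R$, the solution develops a horizontal average which is not dissipated. Fix a time interval $I$. On $\R^3$ put $\langle g\rangle=\|g\|_{L^4(I;L^2_\vv L^4_\h)}$ and $\bar g=0$. On $\T^2\times\R$ let $\bar g$ be the horizontal average, let $\tilde g=g-\bar g$, and put
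$$\langle g\rangle=\|\tilde g\|_{L^4(I;L^2_\vv L^4_\h)}+\|\tilde g\|_{L^2(I;L^2)}+\min(1,|I|^{1/4})\|\bar g\|_{L^\infty(I;L^2)} .$$
In both cases $\langle g\rangle\lesssim\|g\|_{L^\infty(I;L^2)}+\|\nabla_\h g\|_{L^2(I;L^2)}$, and
\begin{equation}\label{gI}
|g|_I:=\sum_q2^{q/2}\langle\Delta_qg\rangle\lesssim\|g\|_{X(I)}^{1/2}\|\nabla_\h g\|^{1/2}_{\tilde L^2(I;B)}+\min(1,|I|^{1/4})\|\bar g\|_{\tilde L^\infty(I;B)} .
\end{equation}

\begin{lem}\label{tri}
For smooth functions, if $f$ is mean-free and $\dv a=0$, then
\begin{align*}
\int_I|(\Delta_q(fg)\,|\,\Delta_qb)|\,dt&\lesssim d_q2^{-q/2}\|f\|_{\tilde L^2B}|g|_I\langle\Delta_qb\rangle,\\
\int_I|(\Delta_q(a\cdot\nabla b)\,|\,\Delta_qb)|\,dt&\lesssim d_q2^{-q/2}\big(|a|_I\|\nabla_\h b\|_{\tilde L^2B}+\|\nabla_\h a\|_{\tilde L^2B}|b|_I\big)\langle\Delta_qb\rangle .
\end{align*}
The first inequality also holds if horizontal Riesz transforms are applied to $fg$.
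\end{lem}

\begin{proof}
Suppose that $f_i$ has spectrum in $\{|\xi_3|\lesssim2^{q_i}\}$ and that $f_1$ is mean-free. Then
\begin{equation}\label{block}
\int_I\Big|\int_\Omega f_1f_2f_3\Big|\,dt\lesssim2^{\min_iq_i/2}\|f_1\|_{L^2(I;L^2)}\langle f_2\rangle\langle f_3\rangle .
\end{equation}
This follows from H\"older's inequality, with Bernstein's inequality on the factor of lowest frequency. In the periodic case one first replaces $f_2f_3$ by $\tilde f_2\tilde f_3+\bar f_2\tilde f_3+\tilde f_2\bar f_3$.

Apply \eqref{block} to $\Delta_kf$, $\Delta_lg$ and $\Delta_q^2b$. The integral vanishes unless the two largest of $k,l,q$ differ by a bounded amount. Put $\alpha_k=2^{k/2}\|\Delta_kf\|_{L^2(I;L^2)}$ and $\beta_l=2^{l/2}\langle\Delta_lg\rangle$. Each remaining term is at most $C2^{-q/2}2^{-|q-\max(k,l)|}\alpha_k\beta_l\langle\Delta_qb\rangle$, and summation gives the first inequality. Horizontal Riesz transforms can be moved onto $b$, since they are bounded for $\langle\cdot\rangle$.

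The first inequality takes care of $a^\h\cdot\nabla_\h b$. The component $a^3$ is mean-free, and $\|\Delta_ka^3\|_2\lesssim2^{-k}\|\nabla_\h\Delta_ka\|_2$. In the terms $\Delta_ka^3\,\partial_3\Delta_lb$ with $k\ge q-3$ we have $2^{l-k}\lesssim1$, so they are summed in the same way. With $b'=\sum_{|l-q|\le3}\Delta_lb$, the remaining term is
$$\big([\Delta_q,S_{q-3}a^3]\partial_3b'\,|\,\Delta_qb\big)-\frac12\int\partial_3S_{q-3}a^3\,|\Delta_qb|^2 .$$
By \eqref{comm}, \eqref{block} and $\partial_3a^3=-\dv_\h a^\h$, it contributes at most $C\|\nabla_\h a\|_{\tilde L^2B}\langle b'\rangle\langle\Delta_qb\rangle$.
\end{proof}

In the next two statements $u$ is a maximal smooth solution of ${\rm(NS)_h}$, defined on $[0,T^*)$.

\begin{prop}\label{stab}
Let $U$ be smooth, divergence free and mean-free on $J=[0,T]$ or $J=\R^+$, with $\|U\|_X+\|\nabla U\|_{\tilde L^2B}\le K$ for some $K\ge1$. Assume that $\partial_tU+U\cdot\nabla U-\Delta_\h U$ is a gradient plus a finite sum $\sum_i\mathcal R_i(f_ig_i)$, where $f_i$ is mean-free and $\mathcal R_i$ is the identity or a double horizontal Riesz transform. Set
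$$\epsilon=\|u(0)-U(0)\|_B+\sum_i\|f_i\|_{\tilde L^2B}\|g_i\|_X .$$
There is a universal $C_2$ such that $\epsilon\le e^{-2C_2K^4}$ implies $\|u-U\|_{X(J\cap[0,T^*))}\le e^{C_2K^4}\epsilon$.
\end{prop}

\begin{proof}
We partition time, as in \cite{GIP,GY}. Let $\gamma_q(t)=2^{q/2}\|\nabla\Delta_qU(t)\|_2$ and $c_q=\|\gamma_q\|_{L^2(J)}$. The function $\sum_q\gamma_q^2/c_q$ has integral at most $K$. Cut $J$ into $N$ intervals on each of which its integral is at most $K/N$. On such an interval $I$, the Cauchy--Schwarz inequality gives $\|\nabla U\|_{\tilde L^2(I;B)}\le KN^{-1/2}$, and \eqref{gI} gives $|U|_I\lesssim KN^{-1/4}$.

Let $R=u-U$. The energy estimate for $\Delta_qR$ and Lemma~\ref{tri} give, for $[s,t]\subset I\cap[0,T^*)$,
$$\|R\|_{X([s,t])}\lesssim\|R(s)\|_B+\epsilon+\big(KN^{-1/4}+\|R\|_{X([s,t])}\big)\|R\|_{X([s,t])} .$$
Take for $N$ a large multiple of $K^4$. By continuity in $t$, we get $\|R\|_{X([s,t])}\le C(\|R(s)\|_B+\epsilon)$ as long as the right-hand side is small. We conclude by iterating $N$ times.
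\end{proof}

\begin{prop}\label{reg}
{\rm(i)} If $T^*<\infty$, then $\|u\|_{X([0,T^*))}=\infty$.

{\rm(ii)} Suppose that $u(0)$ is small enough in $B$ and has spectrum in $\{|\xi_3|\le1\}$. Then $T^*=\infty$ and $\|u\|_{X(\R^+)}+\|\partial_3u\|_{X(\R^+)}\le C$. Moreover $\|u(t)\|_{W^{2,\infty}}+\|\nabla p[u](t)\|_\infty\le C(t_0)$ for $t\ge t_0>0$.
\end{prop}

\begin{proof}
Every first derivative of $u^3$ is a combination of horizontal derivatives of $u$. Hence $[\partial^\alpha,u\cdot\nabla]u$ is a sum of terms $\nabla_\h\partial^{\alpha'}u\;\partial^{\alpha''}u$ with
$$|\alpha'|+|\alpha''|=|\alpha|,\qquad|\alpha''|\ge1,\qquad|\alpha'_\h|+|\alpha''_\h|\le|\alpha_\h|,$$
where $\alpha_\h=(\alpha_1,\alpha_2)$. Let $N_k=\sum_{|\alpha|=k}\|\partial^\alpha u\|_{X(I)}$, with $I=[s,t]\subset[0,T^*)$. For $1\le k\le4$, Lemma~\ref{tri} gives
\begin{equation}\label{Nk}
N_k\lesssim\|\nabla^ku(s)\|_B+\big(|u|_I+\|\nabla_\h u\|_{\tilde L^2(I;B)}\big)N_k+(N_0+\dots+N_{k-1})^2 .
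\end{equation}
Suppose that $T^*$ and $\|u\|_{X([0,T^*))}$ are both finite. By \eqref{gI}, the coefficient of $N_k$ is small for $s$ close to $T^*$. Then $N_1,\dots,N_4$ stay bounded as $t\to T^*$. Since $\|f\|_\infty\lesssim\|f\|_B+\|\nabla_\h^2f\|_B$, the gradient of $u$ is bounded, which is a contradiction. This proves (i).

In case (ii), Proposition~\ref{stab} with $U=0$ shows that $u$ is small in $X$, so it is global by (i). We repeat the computation with $s=0$, replacing $\partial^\alpha u$ by $\min(t,1)^{|\alpha_\h|}\partial^\alpha u$ in $N_k$. The weights can be distributed over the two factors because $|\alpha'_\h|+|\alpha''_\h|\le|\alpha_\h|$. The first term in \eqref{Nk} becomes $\|\partial_3^ku(0)\|_B\le\|u(0)\|_B$. The derivative of the weight adds a force whose norm in $\tilde L^1B$ is at most $CN_{k-1}$. The weighted norms are therefore bounded for $k\le4$. The bound on $\nabla p[u]=(\PP-{\rm Id})(u\cdot\nabla u)$ follows, because $\dot B^{1/2}_{2,1}(\R;H^2_\h)$ is an algebra, is contained in $L^\infty$, and is preserved by $\PP$.
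\end{proof}

\subsection{A comparison principle}

\begin{lem}\label{comp}
There are universal constants $c_0$ and $C$ such that the following holds. Let $I=[s,s+\tau]$ with $\tau\le1$, let $c\in\R^2$ and $\gamma\ge0$, and let $w$ be bounded on $I\times\Omega$. Let $b$ and $f$ be nonnegative, bounded, Lipschitz functions on $I\times\Omega_\h$, with $\|b\|_{L^4}\le c_0$ and $f\in L^3$. If a bounded $C^2$ function $\zeta$ on $I\times\Omega$ satisfies
$$(\partial_t+c\cdot\nabla_\h+w\partial_3-\Delta_\h)\zeta\le b|\nabla_\h\zeta|+f+\gamma,$$
then $\zeta\le\sup\zeta(s)+\gamma\tau+C\tau^{1/3}\|f\|_{L^3}$.
\end{lem}

\begin{proof}
A Galilean change of variables reduces us to $c=0$. On $I\times\Omega_\h$ let $\mathcal Tg(t)=\int_s^te^{(t-t')\Delta_\h}g(t')\,dt'$. H\"older's inequality and the parabolic Hardy--Littlewood--Sobolev inequality give
$$\|\mathcal Tg\|_{L^\infty}\lesssim\tau^{1/3}\|g\|_{L^3},\qquad\|\nabla_\h\mathcal Tg\|_{L^{12}}\lesssim\|g\|_{L^3}.$$
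For small $c_0$, the contraction principle provides a solution of $\psi=\mathcal T(b|\nabla_\h\psi|+f)$ with $\|\nabla_\h\psi\|_{L^{12}}\lesssim\|f\|_{L^3}$ and $\|\psi\|_{L^\infty}\lesssim\tau^{1/3}\|f\|_{L^3}$. The source lies in $L^{12}$, so $\nabla_\h\psi$ is bounded and H\"older continuous. The source is then H\"older continuous too, and $\psi$ is a classical solution.

Since $\psi$ does not depend on $x_3$, the bounded function $\zeta'=\zeta-\psi-\gamma(t-s)$ satisfies $(\partial_t+w\partial_3-\Delta_\h)\zeta'\le b|\nabla_\h\zeta'|$. The coefficients are bounded, so the weak maximum principle gives $\zeta'\le\sup\zeta(s)$.
\end{proof}

\end{document}
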